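\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Sparse domination via concavity]{Uniform sparse domination of singular integrals\\ via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42B25}
\keywords{Sparse forms, dyadic shifts, $T(1)$ theorem, convex body domination}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Culiuc, Di Plinio and Ou on the uniform sparse domination of dyadic shifts and of singular integrals satisfying the $T(1)$ conditions. The Calder\'on--Zygmund decomposition is replaced by the concavity of $t/(1+t)$, and the linear growth in the complexity comes from a telescoping sum. For shifts, the constants do not depend on the dimension. For singular integrals, the argument takes place on one fixed dyadic lattice and uses neither the dyadic representation theorem nor any prior $L^2$ or weak type bound for the operator. The $\R^n$-valued theorems follow as well.
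\end{abstract}
\maketitle

\section{Main results and context}

Since the work of Lerner \cite{Ler13}, sparse bounds have been the usual route to sharp weighted inequalities for singular integrals. Culiuc, Di Plinio and Ou \cite{CDO} proved that a single sparse form, determined by the two input functions, controls every operator satisfying the hypotheses of the $T(1)$ theorem. They first treated dyadic shifts, by repeated Calder\'on--Zygmund decompositions of both inputs, and then applied Hyt\"onen's representation theorem.

This note derives both results from an elementary inequality for one function. If $f\ge0$ and $E_kf$ is its dyadic martingale, then
\begin{equation}\label{key}
\sum_{k\in\Z}\int_{\R^d}\frac{(E_{k+r}f-E_kf)^2}{(1+E_kf)^2(1+E_{k+r}f)}\le r\|f\|_1,\qquad r=1,2,\dots
\end{equation}
The reason is that the $k$-th term equals $a_k-a_{k+r}$, where $a_k=\int E_kf/(1+E_kf)$.

\subsection{Main results}
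A dyadic lattice is a family $\D=\bigcup_{k\in\Z}\D_k$, where $\D_k$ is a grid of half-open cubes of sidelength $2^{-k}$ partitioning $\R^d$ and $\D_{k+1}$ refines $\D_k$. We write
\[
f_Q=\frac1{|Q|}\int_Qf,\qquad \av f_Q=\frac1{|Q|}\int_Q|f|,\qquad E_kf=\sum_{Q\in\D_k}f_Q\one_Q,\qquad \av{f,g}=\int fg.
\]
A collection $\mathcal S$ of cubes is \emph{$\eta$-sparse} if its members $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$. The associated form is
\[
\Lambda_{\mathcal S}(f,g)=\sum_{Q\in\mathcal S}|Q|\av f_Q\av g_Q.
\]
A \emph{dyadic shift of complexity $\varrho\ge1$} on $\D$ is a bilinear form
\[
\mathbb S=\sum_{R\in\D}S_R,\qquad S_R(f,g)=\int_R\int_Rs_R(x,y)f(x)g(y)\dd x\dd y,
\]
with the following properties.
\begin{itemize}
\item[A1.] Only finitely many $s_R$ are nonzero, and $|s_R|\le|R|^{-1}$.
\item[A2.] $\big|\sum_{R\in\mathcal Q}S_R(f,g)\big|\le\|f\|_2\|g\|_2$ for every $\mathcal Q\subset\D$.
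\item[A3.] In each variable, $s_R$ is constant on the dyadic subcubes of $R$ of sidelength $2^{-\varrho-1}\ell(R)$.
\end{itemize}
No cancellation of $s_R$ is assumed. The first result is \cite[Theorem 1]{CDO}.

\begin{theorem}\label{thmshift}
Let $f,g\in L^1(\R^d)$ have compact support and let $\D$ be a dyadic lattice. There is a $\frac14$-sparse collection $\mathcal S$ such that
\begin{equation}\label{shiftest}
|\mathbb S(f,g)|\le C\varrho\,\Lambda_{\mathcal S}(f,g)
\end{equation}
for all $\varrho\ge1$ and all dyadic shifts $\mathbb S$ of complexity $\varrho$ on $\D$. Here $C$ is a numerical constant.
\end{theorem}

Next, fix $0<\alpha\le1$ and a subspace $\mathcal W\subset L^2(\R^d)$ which contains the bounded functions of compact support. We consider linear maps $T:\mathcal W\to L^1_{\rm loc}$ with a transpose $T^*:\mathcal W\to L^1_{\rm loc}$, so that $\av{Tf,g}=\av{f,T^*g}$ for compactly supported $f,g\in\mathcal W$. The class $\mathcal U$ consists of those $T$ for which the following hold.
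\begin{itemize}
\item[B1.] Off the support of $f$ we have $Tf(x)=\int K(x,y)f(y)\dd y$, where $|K(x,y)|\le|x-y|^{-d}$ and, for $|h|<|x-y|/2$,
\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le\frac{|h|^\alpha}{|x-y|^{d+\alpha}}.
\]
\item[B2.] $|\av{T\one_Q,\one_Q}|\le|Q|$ for every cube $Q$.
\item[B3.] $T\one$ and $T^*\one$ have BMO norm at most $1$.
\end{itemize}
As usual, $T\one$ is defined by $\av{T\one,a}=\int T^*a$ for bounded, compactly supported $a$ of mean zero, and likewise for $T^*\one$. The second result is \cite[Theorem 2]{CDO}.

\begin{theorem}\label{thmT}
Let $f,g\in\mathcal W$ have compact support. There is a $\frac14 3^{-d}$-sparse collection $\mathcal S$ such that
\[
\sup_{T\in\mathcal U}|\av{Tf,g}|\le C\Lambda_{\mathcal S}(f,g),
\]
where $C$ depends only on $d$ and $\alpha$.
\end{theorem}

The two theorems are proved in Sections \ref{s2} and \ref{s3}, and their $\R^n$-valued versions in Section \ref{s4}. We quote only two classical facts: the weak $(1,1)$ and $L^2$ bounds for the maximal function, and the John--Nirenberg inequality in the form $\int_Q|b-b_Q|^2\le C_d\|b\|_{\rm BMO}^2|Q|$.

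\subsection{Context}
In \cite{CDO}, a shift is split into $\varrho$ families of separated scales, both functions are decomposed on every stopping cube, and the interactions of good and bad parts are estimated across scales. Here we estimate each $S_R$ by itself, in \eqref{onecube}, and sum by \eqref{key}. This also removes the dependence on $d$ present in the original proof.

The larger saving concerns Theorem \ref{thmT}. Its proof in \cite{CDO} rests on the representation theorem \cite{HytA2,HytLN}, hence on random lattices and good cubes, and on a lemma of Lacey and Mena \cite{LM} which merges all sparse forms into one. The direct proof in \cite{LM} also uses random lattices and that lemma, together with a stopping time depending on $T$ and weak type bounds for a family of square functions. The wavelet representation of Di Plinio, Wick and Williams \cite{DWW} avoids randomness, but is followed by a separate sparse bound for the model operators.

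Once $T$ is known to be of weak type $(1,1)$, the method of Lacey \cite{Lac}, as simplified by Lerner \cite{Ler16} and by Lerner and Ombrosi \cite{LO}, is very short. To reach Theorem \ref{thmT} in this way, one must first prove the $T(1)$ theorem \cite{DJ} and the weak type bound, and afterwards remove the dependence of the collection on $T$. The arguments by Calder\'on--Zygmund decomposition in \cite{CCDO,BC} likewise start from $L^2$ boundedness. Our proof starts from B1--B3 and yields the $T(1)$ theorem along the way. We do not address pointwise bounds or Dini kernels, both of which \cite{Lac,Ler16,LO} cover for bounded operators.

Several ingredients are borrowed. The stopping cubes are the standard ones, as in \cite{CDO}. Obtaining a Carleson sequence from the concavity of an explicit function is a basic Bellman function device; see Beznosova \cite{Bez} and Nazarov and Volberg \cite{NV}, who apply it to $A_2$ weights. Our Lemma \ref{triple} takes the place of the square function estimate of \cite{LM}. The telescoping expansion of $T$ goes back to Figiel \cite{Fig} and to Beylkin, Coifman and Rokhlin \cite{BCR}; see also \cite{GH}. We combine it with the splitting of a molecule into atoms of Coifman and Weiss \cite{CW}. What we believe to be new is the application of \eqref{key} to the input functions, and the observation that it suffices for both theorems.

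\section{Proof of Theorem \ref{thmshift}}\label{s2}

\subsection{Construction of the sparse collection}\label{ssconstr}
Let $\kappa\in\{1,3\}$ and $\lambda=4\kappa^{2d}$. We take $\kappa=1$ for shifts and $\kappa=3$ for singular integrals; $\kappa Q$ is the concentric dilate of $Q$.

Given compactly supported $f,g\in L^1$, fix a cube $Q_0$ which contains both supports and has sidelength $2^{1-k_0}$ for some $k_0\in\Z$. Select all cubes of $\D_{k_0}$. Whenever $P$ has been selected, select also the maximal dyadic $I\subset P$ with
\begin{equation}\label{stop}
\av f_{\kappa I}>\lambda\av f_{\kappa P}\qquad\text{or}\qquad\av g_{\kappa I}>\lambda\av g_{\kappa P}.
\end{equation}
The dyadic maximal function ($\kappa=1$) and the maximal function over all cubes ($\kappa=3$) have weak $(1,1)$ constant at most $\kappa^d$. Hence these $I$ have total measure at most $2\kappa^d|\kappa P|/\lambda=|P|/2$. The remaining parts $F_P$ of the selected cubes $P$ are pairwise disjoint. Let
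\[
\mathcal S=\{Q_0\}\cup\{\kappa P:P\text{ selected}\}.
\]
Assign to $\kappa P$ half of $F_P\cap Q_0$ and all of $F_P\setminus Q_0$, and assign to $Q_0$ what is left of it. This shows that $\mathcal S$ is $\frac14\kappa^{-d}$-sparse.

\begin{lemma}\label{stopping}
Let $B_R$, $R\in\D$, be bilinear forms on $L^1\times L^1$ with the following properties.
\begin{itemize}
\item[C1.] $|B_R(f,g)|\le A|R|\av f_{\kappa R}\av g_{\kappa R}$ for all $f,g$.
\item[C2.] For all $f,g\ge0$, with $\G=\{R\in\D:\av f_{\kappa R}\le1,\ \av g_{\kappa R}\le1\}$,
\[
\sum_{R\in\G,\ R\subset P}|B_R(f,g)|\le A|P|\qquad\text{for every }P\in\G.
\]
\end{itemize}
Then, for compactly supported $f,g\in L^1$ and the collection $\mathcal S$ above,
\[
\sum_{R\in\D}|B_R(f,g)|\le16\lambda^2A\,\Lambda_{\mathcal S}(f,g).
\]
\end{lemma}

\begin{proof}
By C1, the cubes of $\D_k$ contribute at most $A2^{kd}\|f\|_1\|g\|_1$. The sum over $k<k_0$ is thus at most $2A|Q_0|\av f_{Q_0}\av g_{Q_0}$.

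Group the other cubes $R$ according to the smallest selected $P\supset R$. Both inequalities \eqref{stop} then fail for $I=R$. By C1 we may assume $\av f_{\kappa P}\av g_{\kappa P}\ne0$. Apply C2 to the positive and negative parts of the real and imaginary parts of $f/(\lambda\av f_{\kappa P})$ and $g/(\lambda\av g_{\kappa P})$. It follows that the group of $P$ contributes at most $16\lambda^2A|P|\av f_{\kappa P}\av g_{\kappa P}$.
\end{proof}

Once C1 is known, it suffices to check C2 for $f,g$ vanishing off $\kappa P$. In that case $\|f\|_1,\|g\|_1\le\kappa^d|P|$.

\subsection{Main line of proof of \eqref{shiftest}}
For $R\in\D_k$ and $r\ge1$, put
\[
\delta_R^rf=E_{k+r}f-f_R,\qquad e_r(f,R)=\int_R\min\{|\delta_R^rf|,|\delta_R^rf|^2\}.
\]
We will use the following lemma, proved in the next subsection.

\begin{lemma}\label{concave}
Let $0\le f\in L^1$ and $r\ge1$. Then \eqref{key} holds, and
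\begin{equation}\label{energy}
\sum_{R\in\D:\ f_R\le1}e_r(f,R)\le12r\|f\|_1.
\end{equation}
\end{lemma}

For $0\le p\le1$ and $t\ge0$ we have $pt\le p^2+\min\{t,t^2\}$, as one sees by considering $t\le p$ and $t>p$. Therefore
\begin{equation}\label{young}
\int_R|u\,\delta_R^rf|\le\int_R|u|^2+e_r(f,R)\qquad\text{if }|u|\le1.
\end{equation}
When $f\ge0$ and $f_R\le1$, the constant $u=\frac12\av{\delta_R^rf}_R$ is at most $1$, and \eqref{young} becomes
\begin{equation}\label{square}
|R|\av{\delta_R^rf}_R^2\le4e_r(f,R).
\end{equation}

Let $\mathbb S$ be a shift of complexity $\varrho$ and let $r=\varrho+1$. We apply Lemma \ref{stopping} with $\kappa=1$ and $B_R=S_R$. Condition C1 follows from A1. To check C2, let $f,g\ge0$ vanish off $P\in\G$. The functions
\[
u_R(x)=\one_R(x)\int_Rs_R(x,y)\dd y,\qquad v_R(y)=\one_R(y)\int_Rs_R(x,y)\dd x
\]
are bounded by $1$. By A3 we may replace $f$ by $f_R+\delta_R^rf$ and $g$ by $g_R+\delta_R^rg$ in $S_R$, so that
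\[
S_R(f,g)=S_R(\delta_R^rf,\delta_R^rg)+g_R\av{u_R,\delta_R^rf}+f_R\av{v_R,\delta_R^rg}+f_Rg_RS_R(\one,\one).
\]
Let $R\in\G$. By A1 and \eqref{square}, the first term has modulus at most $2e_r(f,R)+2e_r(g,R)$. Using \eqref{young} for the next two terms, we get
\begin{equation}\label{onecube}
|S_R(f,g)|\le3e_r(f,R)+3e_r(g,R)+\|u_R\|_2^2+\|v_R\|_2^2+|S_R(\one,\one)|.
\end{equation}

We sum over $R\in\G$ with $R\subset P$. By \eqref{energy}, the first two terms contribute at most $72r|P|$. Each of the other three contributes at most $4|P|$. Indeed, testing A2 on $\one_P$ gives
\[
\Big\|\sum_{R\in\mathcal Q}u_R\Big\|_2\le|P|^{1/2},\qquad\Big|\sum_{R\in\mathcal Q}S_R(\one,\one)\Big|\le|P|
\]
for every family $\mathcal Q$ of dyadic subcubes of $P$. The first bound implies $\|\sum_{R\subset P}\pm u_R\|_2^2\le4|P|$ for all choices of signs, and averaging over the signs gives $\sum_{R\subset P}\|u_R\|_2^2\le4|P|$. The same holds for $v_R$. The second bound, applied to the families on which the real or the imaginary part has a given sign, gives $\sum_{R\subset P}|S_R(\one,\one)|\le4|P|$.

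Thus C2 holds with $A=72r+12\le156\varrho$, and Theorem \ref{thmshift} follows. \qed

\subsection{Proof of Lemma \ref{concave}}
Let $\phi(t)=t/(1+t)$. For $s,t\ge0$,
\[
\frac{(t-s)^2}{(1+s)^2(1+t)}=\phi(s)-\phi(t)+\phi'(s)(t-s).
\]
Put $s=E_kf$ and $t=E_{k+r}f$, and integrate. The last term has integral zero on each cube of $\D_k$. Hence the $k$-th term of \eqref{key} is $a_k-a_{k+r}$, where $a_k=\int\phi(E_kf)$ lies between $0$ and $\|f\|_1$. The sum telescopes, which proves \eqref{key}. If $s\le1$, then
\[
(1+s)^2(1+t)\le4(2+|t-s|)\le12\max\{1,|t-s|\},
\]
so \eqref{key} implies \eqref{energy}. \qed

\section{Proof of Theorem \ref{thmT}}\label{s3}

Fix any dyadic lattice $\D$. A \emph{step function} is a finite linear combination of indicators of its cubes. In this section $C$ depends only on $d$ and $\alpha$.

\subsection{Main line of proof}
We now measure oscillation on triples of cubes, setting
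\[
o_r(f,R)=\av{\delta_R^rf}_{3R}.
\]
The first lemma below extends \eqref{energy} and \eqref{square} to triples. The second contains everything we need about $T$.

\begin{lemma}\label{triple}
If $0\le f\in L^1$ and $r\ge1$, then
\[
\sum_{R\in\D:\ \av f_{3R}\le1}|R|\,o_r(f,R)^2\le Cr\|f\|_1.
\]
\end{lemma}

\begin{lemma}\label{expand}
Let $T\in\mathcal U$. There are bilinear forms $B_R$ on $L^1\times L^1$ such that
\begin{equation}\label{identity}
\av{Tf,g}=\sum_{R\in\D}B_R(f,g)
\end{equation}
for step functions $f,g$. They satisfy, for all $f,g\in L^1$,
\begin{equation}\label{BR}
\frac{|B_R(f,g)|}{C|R|}\le\beta_R|f_R|\,o_1(g,R)+\beta_R|g_R|\,o_1(f,R)+\sum_{r\ge1}2^{-\alpha r}o_r(f,R)\,o_r(g,R),
\end{equation}
where the numbers $\beta_R\ge0$ obey $\sum_{R\subset P}\beta_R^2|R|\le C|P|$ for all $P\in\D$.
\end{lemma}

Assuming these, we apply Lemma \ref{stopping} with $\kappa=3$. Condition C1 holds because $\beta_R\le C$ and $|f_R|+o_r(f,R)\le C\av f_{3R}$. For C2, let $f,g\ge0$ vanish off $3P$, where $P\in\G$. If $R\in\G$, then \eqref{BR} gives
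\[
|B_R(f,g)|\le C|R|\Big(\beta_R^2+\sum_{r\ge1}2^{-\alpha r}\big(o_r(f,R)^2+o_r(g,R)^2\big)\Big).
\]
By Lemma \ref{triple}, the sum over such $R\subset P$ is at most $C|P|\big(1+\sum_rr2^{-\alpha r}\big)\le C|P|$. Consequently
\begin{equation}\label{sparseB}
\sum_{R\in\D}|B_R(f,g)|\le C\Lambda_{\mathcal S}(f,g)
\end{equation}
for all compactly supported $f,g\in L^1$, with $\mathcal S$ independent of $T$.

It remains to extend \eqref{identity} to compactly supported $f,g\in\mathcal W$. If $M$ is the maximal function, sparseness gives $\Lambda_{\mathcal S}(f,g)\le C\int Mf\,Mg\le C\|f\|_2\|g\|_2$. So, by \eqref{sparseB}, there is a bounded operator $\widetilde T$ on $L^2$ with $\av{\widetilde Tf,g}=\sum_RB_R(f,g)$ for compactly supported $f,g\in L^2$. If $g$ is a step function, then $T^*g=\widetilde T^*g$, since by \eqref{identity} they have the same integral over every dyadic cube. Hence, for compactly supported $f\in\mathcal W$ and all step functions $g$, we have $\av{Tf,g}=\av{f,T^*g}=\av{\widetilde Tf,g}$. Thus $Tf=\widetilde Tf$, and Theorem \ref{thmT} follows. \qed

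\subsection{Proof of Lemma \ref{triple}}
Write $J\sim R$ if $J$ is one of the $3^d$ dyadic cubes of sidelength $\ell(R)$ in $3R$. After dividing $f$ by $3^d$, it suffices to sum over those $R$ for which $f_J\le1$ whenever $J\sim R$. We have $\delta_R^rf=\delta_J^rf+(f_J-f_R)$, and $\phi'\ge\frac14$ on $[0,1]$. By \eqref{square},
\[
|R|\,o_r(f,R)^2\le C\sum_{J\sim R}e_r(f,J)+C\sum_{J\sim R}|R|\,|\phi(f_J)-\phi(f_R)|^2.
\]
The first term is summed by \eqref{energy}. For the second we must show that
\begin{equation}\label{neighbors}
\sum_{k\in\Z}[\phi(E_kf)]_k^2\le C\|f\|_1,\qquad\text{where }[U]_k^2=\sum_{R\in\D_k}\sum_{J\sim R}|R|\,|U_J-U_R|^2.
\end{equation}

Let $U_j=\phi(E_jf)-\phi(E_{j-1}f)$. As $E_jf\to0$ uniformly when $j\to-\infty$, we have $\phi(E_kf)=\sum_{j\le k}U_j$. Since $\phi(t)-\phi(s)=\frac{t-s}{(1+s)(1+t)}$, inequality \eqref{key} with $r=1$ gives $\sum_j\|U_j\|_2^2\le\|f\|_1$.

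Let $j\le k$. The function $U_j$ is constant on the cubes of $\D_j$. So a pair $J\sim R$ in $\D_k$ contributes to $[U_j]_k$ only if each of $J$ and $R$ touches the boundary of the cube of $\D_j$ containing it. Such cubes fill a fraction at most $2d\,2^{j-k}$ of each cube of $\D_j$. Hence $[U_j]_k^2\le C2^{j-k}\|U_j\|_2^2$, and by the triangle inequality
\[
[\phi(E_kf)]_k\le C\sum_{j\le k}2^{(j-k)/2}\|U_j\|_2.
\]
Young's convolution inequality on $\Z$ now yields \eqref{neighbors}. \qed

\subsection{Proof of Lemma \ref{expand}}
For $I,J\in\D_j$ we have $|\av{T\one_I,\one_J}|\le C|I|$. This is B2 if $I=J$, and otherwise follows from $\int_I\int_J|x-y|^{-d}\dd x\dd y\le C|I|$. Hence, for step functions $f,g$,
\begin{equation}\label{onescale}
|\av{TE_jf,E_jg}|\le C2^{jd}\|f\|_1\|g\|_1.
\end{equation}
The pairing $\av{TE_jf,E_jg}$ therefore tends to $0$ as $j\to-\infty$, and it equals $\av{Tf,g}$ for large $j$. Put $\overline E_j=\frac12(E_j+E_{j+1})$ and $\Delta_Qg=\one_Q\delta_Q^1g$. Summing the increments in $j$, we obtain
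\begin{equation}\label{telescope}
\av{Tf,g}=\sum_{j\in\Z}\sum_{Q\in\D_j}\Big(\av{f,\overline E_jT^*\Delta_Qg}+\av{g,\overline E_jT\Delta_Qf}\Big).
\end{equation}
The two terms are symmetric, so we treat the first.

Fix $Q\in\D_j$, with center $c$ and sidelength $\ell$, and let $\psi=\overline E_jT^*\Delta_Qg$. Then $\int\psi=\av{T\one,\Delta_Qg}$ and
\begin{equation}\label{molecule}
|\psi(y)|\le C\|\Delta_Qg\|_1\frac{\ell^\alpha}{(\ell+|y-c|)^{d+\alpha}}.
\end{equation}
On $3Q$, this bound follows from \eqref{onescale} at level $j+1$. Off $3Q$ we have
\[
T^*\Delta_Qg(y)=\int_Q\big(K(x,y)-K(c,y)\big)\Delta_Qg(x)\dd x.
\]
This function obeys \eqref{molecule}, by the smoothness of $K$ if $|y-c|>\sqrt d\,\ell$ and by its size otherwise. The averaging $\overline E_j$ changes only the constant.

We split $\psi$ into pieces of mean zero. Let $Q^m$ be the $m$-th dyadic ancestor of $Q$, and set
\[
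\Psi_{-1}=\frac{\one_Q}{|Q|}\int\psi,\qquad\Psi_m=\psi\one_{3Q^m}+\frac{\one_{Q^m}}{|Q^m|}\int_{(3Q^m)^c}\psi\quad(m\ge0).
\]
All $\Psi_m$ have the same integral, and $\Psi_m\to\psi$ uniformly. So $\psi=\Psi_{-1}+\sum_{m\ge0}\psi_{Q,m}$, where $\psi_{Q,m}=\Psi_m-\Psi_{m-1}$ has mean zero, vanishes off $3Q^m$ and is constant on the cubes of $\D_{j+1}$. Since $|y-c|\ge2^m\ell$ off $3Q^m$, estimate \eqref{molecule} gives
\begin{equation}\label{atom}
\|\psi_{Q,m}\|_\infty\le C2^{-\alpha m}|Q^m|^{-1}\|\Delta_Qg\|_1.
\end{equation}
These pieces are defined for every $g\in L^1$ and depend linearly on $g$. Collect them according to $R=Q^m$:
\[
B_R'(f,g)=f_R\av{T\one,\Delta_Rg}+\sum_{m\ge0}\ \sum_{Q:\,Q^m=R}\av{f,\psi_{Q,m}}.
\]
For step functions, $\sum_RB_R'(f,g)$ equals the sum of the first terms in \eqref{telescope}. The rearrangement is allowed because the moduli of all terms arising from $Q\in\D_j$ add up to at most $C2^{jd}\|f\|_1\|g\|_1$, and vanish for large $j$.

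If $Q^m=R$, then $\av{f,\psi_{Q,m}}=\av{\delta_R^{m+1}f,\psi_{Q,m}}$. By \eqref{atom},
\[
|\av{f,\psi_{Q,m}}|\le C2^{-\alpha m}o_{m+1}(f,R)\|\Delta_Qg\|_1.
\]
Moreover, for $R\in\D_{j-m}$,
\[
\sum_{Q:\,Q^m=R}\|\Delta_Qg\|_1=\int_R|E_{j+1}g-E_jg|\le2\int_R|E_{j+1}g-g_R|\le C|R|\,o_{m+1}(g,R).
\]
Thus the series in $B_R'$ is controlled by the series in \eqref{BR}, with $r=m+1$.

Finally, let $\beta_R=\|\Delta_RT\one\|_\infty+\|\Delta_RT^*\one\|_\infty$. Then
\[
|\av{T\one,\Delta_Rg}|=|\av{\Delta_RT\one,\Delta_Rg}|\le C\beta_R|R|\,o_1(g,R).
\]
For $b=T\one$ and $b=T^*\one$, orthogonality and B3 give
\[
\sum_{R\subset P}|R|\,\|\Delta_Rb\|_\infty^2\le2^d\sum_{R\subset P}\|\Delta_Rb\|_2^2\le2^d\int_P|b-b_P|^2\le C|P|.
\]
The lemma follows with $B_R(f,g)=B_R'(f,g)+B_R''(g,f)$, where $B_R''$ is defined like $B_R'$ with $T$ and $T^*$ interchanged. \qed

\section{The vector-valued case}\label{s4}

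For $f\in L^1_{\rm loc}(\R^d;\R^n)$, the convex body average of \cite{NPTV} is the compact, convex, symmetric set
\[
\mathcal K_Q(f)=\Big\{\frac1{|Q|}\int_Qf\varphi\ :\ \varphi:Q\to[-1,1]\text{ measurable}\Big\}\subset\R^n.
\]
Extend a bilinear form $B$ to vector functions by $B(f,g)=\sum_{i=1}^nB(f^i,g^i)$, where $f^i,g^i$ are the standard coordinates. The next statement contains \cite[Theorems 3 and 4]{CDO}, from which the matrix weighted bound $[W]_{A_2}^{3/2}$ is deduced in that paper.

\begin{theorem}
Theorems \ref{thmshift} and \ref{thmT} hold for $\R^n$-valued $f,g$, with $\av f_Q\av g_Q$ replaced by
\[
\max\{x\cdot y:x\in\mathcal K_Q(f),\ y\in\mathcal K_Q(g)\}
\]
and with $C$ depending also on $n$.
\end{theorem}

\begin{proof}
Only Subsection \ref{ssconstr} needs to be changed. We stop in coordinates adapted to each cube, as in \cite{NPTV}, and choose them by Auerbach's method, as in \cite{LL}.

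For every linear functional $\xi$ we have $\av{\xi(f)}_Q=\max_{\mathcal K_Q(f)}\xi$. In particular, almost everywhere on $Q$ the function $f$ takes values in the span of $\mathcal K_Q(f)$. Choose a basis $(x_i)$ of this span, with $x_i\in\mathcal K_Q(f)$, whose parallelepiped has the largest volume. By Cramer's rule, its coordinate functionals are bounded by $1$ on $\mathcal K_Q(f)$. Do the same for $g$. On $Q$ we then have
\[
f=\sum_if_ix_i,\qquad g=\sum_jg_jy_j,\qquad\av{f_i}_Q\le1,\quad\av{g_j}_Q\le1,
\]
with at most $n$ terms in each sum. Every $|x_i\cdot y_j|$ is bounded by the maximum in the statement.

For a selected cube $P$, use this decomposition with $Q=\kappa P$, and replace \eqref{stop} by the condition that some $\av{f_i}_{\kappa I}$ or $\av{g_j}_{\kappa I}$ exceeds $n\lambda$. The new cubes again cover at most half of $P$. For $R\subset P$,
\[
B_R(f,g)=\sum_{i,j}(x_i\cdot y_j)B_R(f_i,g_j).
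\]
By C2, the sum of $|B_R(f_i,g_j)|$ over the group of $P$ is at most $16(n\lambda)^2A|P|$. For the cubes of $\D_k$ with $k<k_0$, use the decomposition with $Q=Q_0$. By C1, the sum of $|B_R(f_i,g_j)|$ over these cubes is at most $2A|Q_0|$. This proves the vector-valued form of Lemma \ref{stopping}, which we apply to the forms of Sections \ref{s2} and \ref{s3}.
\end{proof}

\end{document}
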